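\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\opp}{opp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{A sharp threshold for Gr\"obner bases of nested configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13P10, Secondary: 52B20}

\begin{abstract}
Ohsugi and Hibi bounded the Gr\"obner degree of a nested configuration by the
Gr\"obner degrees of its outer and inner configurations. We show that a normal
inner configuration drops out of this bound once its exponents reach a
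threshold, determined by the degree and the dimension of its polytope. The
argument works for arbitrary lattice polytopes, and for these the threshold is
exact. In particular, the toric ideal of $cP$ has a quadratic Gr\"obner basis
if $c\ge\deg P$, and also if $c\ge\dim P-1\ge2$. We also characterize the
nested configurations whose toric ring is normal.
\end{abstract}

\maketitle

\section*{Introduction}

Nested configurations, introduced in \cite{AHOT}, are a common generalization
of Segre products and Veronese subrings. The known theorems on their Gr\"obner
bases pass a good property from the ingredients to the result. This paper asks
when nesting creates a good Gr\"obner basis that the ingredients do not have.

Fix a field $K$. A {\em configuration} is a finite nonempty set
$A=\{a_1,\ldots,a_n\}$ of lattice points on which some linear form, the degree,
is identically $1$. We identify its points with monomials, and write $K[A]$ for
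its toric ring and $I_A\subset K[y_1,\ldots,y_n]$ for its toric ideal. Let
$\lambda(A)$ be the least integer $p\ge0$ such that $I_A$ has a Gr\"obner basis
of degree at most $p$ for some monomial order. We say that $I_A$ has a
{\em quadratic Gr\"obner basis} if $\lambda(A)\le2$. No change of coordinates is
allowed. For a configuration $B$, let $B^{(e)}$ be the set of sums of $e$
elements of $B$, with $B^{(0)}=\{0\}$.

Suppose that $A$ consists of monomials of the same positive degree in
$t_1,\ldots,t_d$, and that every $t_i$ occurs. For configurations
$B_1,\ldots,B_d$, the {\em nested configuration} is
$$
A(B_1,\ldots,B_d)=\{(p_1,\ldots,p_d)\mid
p_i\in B_i^{(e_i)},\ t_1^{e_1}\cdots t_d^{e_d}\in A\}.
$$
Our starting point is the following theorem. Its quadratic case is in
\cite{AHOT}, and Shibuta \cite{Shi2} extended it to contraction ideals.

\begin{Theorem}[Ohsugi--Hibi {\cite[Theorems 2.5 and 2.6]{OH}}]\label{old}
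One has
$$
\lambda(A(B_1,\ldots,B_d))\le
\max\{2,\lambda(A),\lambda(B_1),\ldots,\lambda(B_d)\}.
$$
\end{Theorem}

We place lattice polytopes at height one. Thus $L$ is a lattice with a
homomorphism $\deg:L\to\ZZ$, and $P$ is the convex hull of finitely many points
of $L$ of degree $1$. Put $M(P)=L\cap\RR_{\ge0}P$ and $M_e(P)=L\cap eP$. The
{\em toric ideal of $eP$} is the toric ideal of $M_e(P)$. The {\em degree}
$\deg P$ is the degree of the polynomial
$(1-\xi)^{\dim P+1}\sum_{e\ge0}|M_e(P)|\xi^e$. By Ehrhart reciprocity,
$\dim P+1-\deg P$ is the least $e\ge1$ for which $eP$ has a lattice point in
its relative interior. Define
$$
\tau(P)=
\begin{cases}
\deg P-1 & \text{if }\deg P=\dim P\ge3,\\
\deg P & \text{otherwise.}
\end{cases}
$$
Equivalently, $\tau(P)=\min\{\deg P,\max\{2,\dim P-1\}\}$.

A configuration $B$ gives the polytope $P_B=\conv(B)$, with $L=\ZZ B$. We call
$B$ {\em $e$-full} if $B^{(e)}=M_e(P_B)$. So $K[B]$ is normal exactly when $B$
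is $e$-full for all $e$. For arbitrary lattice polytopes $P_1,\ldots,P_d$, we
define $A(P_1,\ldots,P_d)$ by writing $M_{e_i}(P_i)$ in place of $B_i^{(e_i)}$
in the definition above; compare the semidirect products of \cite{HPPS}.

\begin{Theorem}\label{main}
Let $A$ be as above.
\begin{enumerate}
\item[(a)] Let $J\subset\{1,\ldots,d\}$. Suppose that, for each $i\in J$ and
each positive exponent $e$ of $t_i$ in $A$, one has $e\ge\tau(P_{B_i})$ and
$B_i$ is $e$-full. Then
$$
\lambda(A(B_1,\ldots,B_d))\le
\max\bigl(\{2,\lambda(A)\}\cup\{\lambda(B_i)\mid i\notin J\}\bigr).
$$
\item[(b)] Let $P_1,\ldots,P_d$ be any lattice polytopes. Suppose that, for each
$i$, every positive exponent of $t_i$ in $A$ is at least $\tau(P_i)$. Then the
toric ideal of $A(P_1,\ldots,P_d)$ is zero, or
$$
\lambda(A(P_1,\ldots,P_d))=\max\{2,\lambda(A)\}.
$$
\end{enumerate}
\end{Theorem}

Theorem \ref{old} is the case $J=\emptyset$ of (a). The fullness condition
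holds whenever $K[B_i]$ or $K[A(B_1,\ldots,B_d)]$ is normal. Taking
$A=\{t_1^c\}$ in (b) gives the following.

\begin{Corollary}\label{dilation}
Let $P$ be a lattice polytope and $c$ a positive integer. If $c\ge\deg P$, or
if $c\ge\dim P-1\ge2$, then the toric ideal of $cP$ has a quadratic Gr\"obner
basis.
\end{Corollary}

\begin{Example}
Let $A=\{t_1^4,t_1^2t_2^2,t_2^4\}$. Let $B_1$ consist of the five lattice
points of the tetrahedron with vertices $(1,0,0)$, $(0,1,0)$, $(0,0,1)$,
$(-1,-1,-1)$, placed at height one. Let $B_2$ consist of the six $3\times3$
permutation matrices. Both toric rings are normal hypersurfaces, with
$\lambda(B_1)=4$ and $\lambda(B_2)=3$. Theorem \ref{old} gives
$\lambda(A(B_1,B_2))\le4$. Since $\tau(P_{B_1})=\tau(P_{B_2})=2$, Theorem
\ref{main} gives $\lambda(A(B_1,B_2))=2$.
\end{Example}

Weaker conclusions were known in the ranges of Corollary \ref{dilation}. The
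toric ring of $cP$ is Koszul for $c\ge\dim P$ by Bruns, Gubeladze and Trung
\cite{BGT}, and for $c\ge\deg P$ by Hering \cite{Her}. Ogata \cite{Oga} proved
that its toric ideal is generated by quadrics for $c\ge\dim P-1\ge2$.
Eisenbud, Reeves and Totaro \cite{ERT} found quadratic Gr\"obner bases for the
$c$-th Veronese subring of a standard graded ring with defining ideal $I$ when
$c\ge\operatorname{reg}(I)/2$. They use generic coordinates, in which the ideal
is no longer toric. Shibuta \cite{Shi1} avoided the change of coordinates, with
a bound on $c$ that grows linearly with the number of variables. We borrow two
ideas from \cite{Shi1}: to identify the first factor of a standard monomial in
a reverse lexicographic order, and to prefer factors of large support.

In Section 1, we give a necessary and sufficient condition for a nested
configuration to be normal. It completes \cite[Theorem 1.2]{OH} and explains
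the fullness condition.

In Section 2, we prove Theorem \ref{main}. The bound $\deg P$ comes from a
shelling of a regular triangulation. The bound $\dim P-1$ needs a different
construction, and is the harder of the two.

In Section 3, we show that $\tau(P)$ cannot be lowered for any dimension and
any degree at least $2$ (Theorem \ref{sharp}). We also extend
\cite[Theorem 3.4]{OH} to Birkhoff polytopes of every size. Section 4 collects
the consequences and states what remains open.

\section{A normality criterion for nested configurations}

Recall that $K[A]$ is normal if and only if $\ZZ_{\ge0}A$ equals its saturation
$\ZZ A\cap\QQ_{\ge0}A$ \cite[Proposition 13.5]{Stu}. Let
$E_i\subset\ZZ_{\ge0}$ be the monoid generated by the exponents of $t_i$ in
$A$.

\begin{Theorem}\label{normal}
The ring $K[A(B_1,\ldots,B_d)]$ is normal if and only if $K[A]$ is normal and
each $B_i$ is $e$-full for all $e\in E_i$.
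\end{Theorem}

\begin{proof}
Put $N=A(B_1,\ldots,B_d)$. For $u=(u_1,\ldots,u_d)\in\bigoplus_i\ZZ B_i$, let
$D(u)=(\deg u_1,\ldots,\deg u_d)$. By regrouping summands,
\begin{equation}\label{monoid}
\ZZ_{\ge0}N=\{u\mid u_i\in\ZZ_{\ge0}B_i\text{ for all }i,\
D(u)\in\ZZ_{\ge0}A\}.
\end{equation}
Since $t_i$ occurs in $A$, the group $\ZZ N$ contains the difference of any two
elements of $B_i$, placed in the $i$-th component. These differences generate
$\ker D$, and $D(\ZZ N)=\ZZ A$. Hence $\ZZ N=D^{-1}(\ZZ A)$. Applying
\eqref{monoid} to multiples of $u$, we see that the saturation of
$\ZZ_{\ge0}N$ is
\begin{equation}\label{saturation}
\{u\mid u_i\in M(P_{B_i})\text{ for all }i,\ D(u)\in\ZZ A\cap\QQ_{\ge0}A\}.
\end{equation}
Over a point $(e_1,\ldots,e_d)\in\ZZ A\cap\QQ_{\ge0}A$, the fiber of
\eqref{saturation} is the nonempty set $\prod_iM_{e_i}(P_{B_i})$. The fiber of
\eqref{monoid} is $\prod_iB_i^{(e_i)}$ if the point lies in $\ZZ_{\ge0}A$, and
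is empty otherwise. As $E_i$ is the $i$-th projection of $\ZZ_{\ge0}A$, the
theorem follows.
\end{proof}

\section{Gr\"obner bases above the threshold}

We insert one polytope at a time. Fix a lattice polytope $P$, and write
$\delta=\dim P$, $M=M(P)$ and $M_e=M_e(P)$. Let $A=\{a_1,\ldots,a_n\}$ be any
configuration, and let $\varepsilon$ be a linear form such that each
$e_k=\varepsilon(a_k)$ is a nonnegative integer. Put
$$
A[P]=\{(a_k,p)\mid1\le k\le n,\ p\in M_{e_k}\}.
$$

\begin{Theorem}\label{one}
If every nonzero $e_k$ is at least $\tau(P)$, then
$\lambda(A[P])\le\max\{2,\lambda(A)\}$.
\end{Theorem}

The section has four parts:
\begin{itemize}
\item a criterion that reduces Theorem \ref{one} to a rule for splitting off
one summand from a point of $M$;
\item such a rule for summands of degree at least $\deg P$;
\item such a rule for summands of degree at least $\delta-1$, when
$\delta\ge3$;
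\item the proofs of Theorems \ref{one} and \ref{main}.
\end{itemize}

\subsection{A criterion}

Let $\Delta$ be a regular triangulation of $P$ with vertex set $V\subset M_1$.
We identify faces of $\Delta$ with their vertex sets, and call the maximal
faces {\em facets}. Each $u\in M$ has a unique expression
$u=\sum_{w\in V}u_ww$ with $u_w\ge0$ such that $\supp u=\{w\mid u_w>0\}$ is a
face. Points of $M$ are {\em compatible} if the union of their supports is a
face. In that case their coordinates add. Since $\Delta$ is regular, there is
a function $\omega:M\to\RR$ such that
\begin{equation}\label{convex}
\omega(p)+\omega(q)\ge\omega(p+q),
\end{equation}
with equality exactly when $p$ and $q$ are compatible.

The {\em box part} of $u$ is
$\beta(u)=\sum_w(u_w-\lfloor u_w\rfloor)w\in M$. We call $u$ a {\em box point}
if $\beta(u)=u$, and {\em plain} if $\beta(u)=0$. The point
$u^\circ=u-\beta(u)$ is always plain. For compatible $p$ and $q$,
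\begin{equation}\label{box}
\deg\beta(p)+\deg\beta(q)\ge\deg\beta(p+q),
\end{equation}
with equality exactly when $\beta(p)+\beta(q)=\beta(p+q)$. Write
$p\sqsubseteq u$ if $u_w-p_w\in\ZZ_{\ge0}$ for all $w\in V$. Then
$\beta(p)=\beta(u)$ and $u-p$ is plain.

Fix a linear order on $V$, and read each plain point as a weakly increasing
word in $V$. Order the finitely many box points by decreasing degree, then by
decreasing size of support, and then arbitrarily. Thus $0$ comes last.

A {\em seed system of level $c$} consists of $\Delta$ and the following data.
\begin{enumerate}
\item[(i)] A set of nonzero box points, called {\em heavy}; all other box
points are {\em light}. Each heavy point must be a sum of two compatible
nonzero light box points.
\item[(ii)] A finite linearly ordered subset of $M$, whose elements are called
{\em seeds} and have degree at most $c$. For each $u\in M$ with $\beta(u)$
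light, there must be a seed $g\sqsubseteq u$.
\end{enumerate}
For heavy $b$, let $b'$ be the first box point that occurs as a summand in a
decomposition as in (i), and put $b''=b-b'$. If $\beta(u)$ is light, let
$\gamma(u)$ be the first seed $g\sqsubseteq u$. Clearly
\begin{equation}\label{seed}
\gamma(u)\sqsubseteq p\sqsubseteq u\quad\Longrightarrow\quad
\gamma(p)=\gamma(u).
\end{equation}
By (ii), each light box point is a seed, so it has degree at most $c$.

Let $e\ge c$ and $\deg u\ge e$. If $\beta(u)$ is light, the {\em head}
$h_e(u)\in M_e$ is the sum of $\gamma(u)$ and the first $e-\deg\gamma(u)$
letters of the word $u-\gamma(u)$. If $b=\beta(u)$ is heavy and
$\deg u\ge e+c$, we put $h_e(u)=h_e(u-b'')$. This makes sense because $u-b''$
has the light box part $b'$ and has degree at least $e$. In both cases
$h_e(u)$ and $u-h_e(u)$ are compatible points of $M$. In particular,
\begin{equation}\label{idp}
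M_{e+e'}=M_e+M_{e'}\qquad\text{for all }e,e'\ge c.
\end{equation}

\begin{Lemma}\label{heads}
Let $e\ge c$ and $p\in M_e$.
\begin{enumerate}
\item[(a)] Suppose that $\deg q\ge c$ and $p=h_e(p+q)$. Then $p$ and $q$ are
compatible, $\beta(p)$ is light, $p=h_e(p+q^\circ)$ and
$\gamma(p+q^\circ)=\gamma(p)$. Moreover, either $q$ is plain, or
$b=\beta(p+q)$ is heavy with $\beta(p)=b'$ and $\beta(q)=b''$.
\item[(b)] Suppose that $\beta(p)$ is light, and let $q_2,\ldots,q_r$ be plain
points with $p=h_e(p+q_i)$ for all $i$. If $p,q_2,\ldots,q_r$ are compatible
and their sum $u$ satisfies $\gamma(u)=\gamma(p)$, then $p=h_e(u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from the definition of the head and \eqref{seed}. In (b), we
have $\gamma(p+q_i)=\gamma(p)$ by \eqref{seed}, so no letter of $q_i$ strictly
precedes a letter of $p-\gamma(p)$. Hence $p-\gamma(p)$ is an initial segment
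of the word $u-\gamma(u)$.
\end{proof}

A sequence $p_1,\ldots,p_r$ in $M$, with $r\ge2$ and all degrees at least $c$,
is {\em pairwise greedy} if $p_i=h_{\deg p_i}(p_i+p_j)$ for all $i<j$. The seed
system is {\em quadratic} if every pairwise greedy sequence satisfies
$$
p_1=h_{\deg p_1}(p_1+\cdots+p_r).
$$
In that case, by induction on $r$, a pairwise greedy sequence is determined by
its sum and the degrees of its terms.

\begin{Proposition}\label{criterion}
Suppose that $P$ has a quadratic seed system of level $c$, and that every
nonzero $e_k$ is at least $c$. Then
$\lambda(A[P])\le\max\{2,\lambda(A)\}$.
\end{Proposition}

\begin{proof}
Let $I=I_{A[P]}\subset K[x_{k,p}\mid1\le k\le n,\ p\in M_{e_k}]$, and define
$\varphi(x_{k,p})=y_k$. Choose an order $<_0$ whose reduced Gr\"obner basis
${\mathcal G}_0$ of $I_A$ has degree $\lambda(A)$.

Order each $M_{e_k}$ as follows. The points $p$ with light box part come first.
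They are sorted by $\beta(p)$, then by $\gamma(p)$, and then lexicographically
by the word $p-\gamma(p)$. The other points follow in any order. List the
variables $x_{k,p}$ by increasing $k$, and for fixed $k$ in this order. Put
$$
\nu(p)=
\begin{cases}
0&\text{if }\beta(p)=0,\\
\deg\beta(p)+1&\text{if }\beta(p)\text{ is nonzero and light},\\
\deg\beta(p)+3&\text{if }\beta(p)\text{ is heavy}.
\end{cases}
$$
Define a monomial order $<$ by four successive tests. Of two monomials, the
smaller is the one with
\begin{enumerate}
\item[(O1)] the smaller image under $\varphi$ with respect to $<_0$;
\item[(O2)] the smaller weight, where $x_{k,p}$ has weight $\omega(p)$;
\item[(O3)] the smaller weight, where $x_{k,p}$ has weight $\nu(p)$;
\item[(O4)] the larger exponent at the first variable where they differ.
\end{enumerate}

\medskip
\noindent{\bf Claim 1.}
Suppose that $e_k,e_l>0$, that $x_{k,p}$ is not later than $x_{l,q}$, and that
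$x_{k,p}x_{l,q}\notin\ini_<(I)$. Then $p=h_{e_k}(p+q)$.

\smallskip
Put $u=p+q$, $h=h_{e_k}(u)$ and $b=\beta(u)$. The monomial $x_{k,p}x_{l,q}$ is
standard, so
$$
x_{k,p}x_{l,q}\le x_{k,h}x_{l,u-h}.
$$
Test (O1) is a tie. Since $h$ and $u-h$ are compatible, \eqref{convex} shows
that $p$ and $q$ are compatible and that (O2) is a tie. Hence
$\nu(p)+\nu(q)\le\nu(h)+\nu(u-h)$. We use \eqref{box} in three cases.
\begin{itemize}
\item If $b=0$, the right side is $0$. So $p$ and $q$ are plain.
\item If $b$ is nonzero and light, the right side is $\deg b+1$. If neither $p$
nor $q$ were plain, the left side would be at least $\deg b+2$. So
$\{\beta(p),\beta(q)\}=\{b,0\}$.
\item If $b$ is heavy, the right side is $\deg b+2$. If $p$ or $q$ were plain,
the left side would be $\deg b+3$. So $\beta(p)$ and $\beta(q)$ are nonzero,
and then they must be light with sum $b$.
\end{itemize}
In each case (O3) is a tie. By (O4), $p$ is not later than $h$ in $M_{e_k}$.
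If $b$ is light, this forces $\beta(p)=b$ and $\beta(q)=0$. If $b$ is heavy, it
forces $\beta(p)=b'$ and $\beta(q)=b''$, by the choice of $b'$.

In both cases $u'=p+q^\circ$ has light box part, $p\sqsubseteq u'$ and
$h=h_{e_k}(u')$. The seed $\gamma(h)=\gamma(u')$ is the first seed below $u'$.
As $p$ is not later than $h$, we get $\gamma(p)=\gamma(u')$. Finally,
$h-\gamma(u')$ is the lexicographically first subword of $u'-\gamma(u')$ of
its length. So $p=h$.

\medskip
\noindent{\bf Claim 2.}
The ideal $\ini_<(I)$ is generated by its quadratic monomials and by the
monomials $m$ with $\varphi(m)=\ini_{<_0}(g)$ for some $g\in{\mathcal G}_0$.

\smallskip
Let $U$ be the ideal generated by these monomials. Suppose that
$g=\prod_iy_{k_i}-\prod_iy_{l_i}\in{\mathcal G}_0$ has initial monomial
$\prod_iy_{k_i}$, and let $m=\prod_ix_{k_i,p_i}$. Since $\varepsilon$ is
linear, $\sum_ie_{k_i}=\sum_ie_{l_i}$. By \eqref{idp}, we can write
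$\sum_ip_i=\sum_iq_i$ with $q_i\in M_{e_{l_i}}$. The binomial
$m-\prod_ix_{l_i,q_i}$ lies in $I$ and has initial monomial $m$ by (O1). Thus
$U\subset\ini_<(I)$.

For the reverse inclusion it suffices to show that monomials $m,m'\notin U$
with $m-m'\in I$ are equal. The monomials $\varphi(m)$ and $\varphi(m')$ are
standard for $I_A$ and are congruent modulo $I_A$, so they coincide. Cancel the
variables $x_{k,0}$ with $e_k=0$. Writing the remaining variables in the order
of the list, we get $\prod_{i=1}^rx_{k_i,p_i}$ and
$\prod_{i=1}^rx_{k_i,p_i'}$ with $\sum_ip_i=\sum_ip_i'$. If $r\le1$, they are
equal. If $r\ge2$, both $(p_i)$ and $(p_i')$ are pairwise greedy by Claim 1, so
they are equal again. This proves Claim 2, and the proposition follows.
\end{proof}

\subsection{The degree bound}

The seeds in the next proof come from the classical decomposition of a cone
into half-open simplicial cones \cite{Sta}.

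\begin{Proposition}\label{degree}
Every lattice polytope $P$ has a quadratic seed system of level $\deg P$.
\end{Proposition}

\begin{proof}
Take any regular triangulation $\Delta$. It has a shelling $F_1,\ldots,F_m$
\cite[Corollary 8.14]{Zie}. So there are sets $R_j\subset F_j$ such that a
subset of $F_j$ lies in no earlier facet exactly when it contains $R_j$. The
{\em index} of $u\in M$ is the least $j$ with $\supp u\subset F_j$. Thus $u$
has index $j$ if and only if $R_j\subset\supp u\subset F_j$.

Declare all box points light. The seeds of index $j$ are the points $g\in M$
with $\supp g\subset F_j$ such that
$$
0<g_w\le1\quad(w\in R_j),\qquad 0\le g_w<1\quad(w\in F_j\setminus R_j).
$$
The set of points of index $j$ is the disjoint union of the sets
$g+\ZZ_{\ge0}F_j$ over these seeds. Therefore
$$
\sum_{e\ge0}|M_e|\xi^e=\frac{\sum_g\xi^{\deg g}}{(1-\xi)^{\delta+1}},
$$
where $g$ runs over all seeds. So every seed has degree at most $\deg P$. Order
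the seeds by decreasing index, breaking ties arbitrarily. If $g\sqsubseteq u$,
the index of $g$ is at most that of $u$. Hence $\gamma(u)$ is the unique seed
$g\sqsubseteq u$ with the same index as $u$.

Let $p_1,\ldots,p_r$ be pairwise greedy with sum $u$, and let $j$ be the index
of $p_1$. By Lemma \ref{heads}(a), each $p_i$ with $i\ge2$ is plain and
compatible with $p_1$, and $p_1+p_i$ has index $j$. So all the supports lie in
$F_j$, and $u$ has index $j$. Thus $\gamma(u)=\gamma(p_1)$, and Lemma
\ref{heads}(b) applies.
\end{proof}

\subsection{The dimension bound}

Assume now that $\delta\ge3$. Fix a vertex $v$ of $P$ and a regular
triangulation $\Delta$ all of whose facets contain $v$, for example a pulling
triangulation that pulls $v$ first. A seed of degree $\delta-1$ cannot always
record a whole facet. We will sometimes let it record a face of codimension one
instead. The first two lemmas show how to choose these faces.

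A {\em wall} is a face with $\delta$ vertices, one of which is $v$. Each wall
lies in one or two facets. Since $v$ is on the boundary of $P$, some wall lies
in only one. Two facets are {\em adjacent} if they share a wall. For every face
$G$, the facets containing $G$ are connected under adjacency. (Join two of them
by a generic segment near a relative interior point of $G$.)

If a wall $H$ lies in two facets, their union has $\delta+2$ vertices. The
{\em cluster} of $H$ is the set of all facets contained in this union. Any two
facets of a cluster are adjacent, and their common wall has the same cluster.
A wall is {\em free} if it lies in only one facet, or if its cluster has only
two facets.

Choose a facet with a free wall, and number the facets by decreasing distance
from it in the adjacency graph. Then:
\begin{enumerate}
\item[(N)] Every facet without a free wall is adjacent to a later facet.
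\end{enumerate}
The {\em top} of a cluster is its last facet.

Let $G$ be a face with $v\in G$ and $|G|\le3$. Given a linear order on the
walls containing $G$, we say that a facet $F\supset G$ {\em selects} the first
of these walls that lies in $F$. Such a wall exists since $|G|\le\delta$.

For $G=\{v\}$ we define the {\em basic order}. For each facet $F$ without a
free wall, use (N) to choose a cluster that contains $F$ and whose top is not
$F$. Let $\pi(F)$ be the intersection of $F$ with this top. The map $\pi$ is
injective, since $F$ is the earlier of the two facets containing $\pi(F)$. List
the free walls first, then the walls $\pi(F)$ from the latest $F$ to the
earliest, and then the remaining walls. A facet with a free wall selects a free
wall. A facet $F$ without one selects $\pi(F)$, because any other wall
$\pi(F')\subset F$ has $F'$ earlier than $F$. It follows that a wall selected
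by two facets in the basic order is free.

Call a wall $H$ {\em bad} if it lies in two facets $F,F'$ and a third facet
$F''$ of its cluster selects $F''\cap F$ or $F''\cap F'$ in the basic order.
All other walls are {\em good}. Free walls are good. If $H$ is bad, the wall
selected by $F''$ is not free. So $F''$ has no free wall, the selected wall is
$\pi(F'')$, and the top of the cluster is $F$ or $F'$. Hence:
\begin{enumerate}
\item[(B)] If $H$ is bad, then its cluster contains a facet without a free
wall, and the top of its cluster contains $H$.
\end{enumerate}

\begin{Lemma}\label{goodwall}
Every face $G$ with $v\in G$ and $|G|\le3$ lies in a good wall.
\end{Lemma}

\begin{proof}
Let $F$ be a facet and $w\in F\setminus\{v\}$. If the wall $F\setminus\{w\}$
lies in a second facet, let $\opp(w)$ be the remaining vertex of that facet.
The cluster of this wall consists of $F$ and the facets
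$(F\setminus\{w'\})\cup\{\opp(w')\}$ with $\opp(w')=\opp(w)$. So the wall fails
to be free exactly when $\opp(w)$ is defined and equals $\opp(w')$ for some
$w'\ne w$.

Let $\delta=3$, and suppose that a facet $F$ has no free wall. Then $\opp$
takes one value on the three vertices of $F\setminus\{v\}$. The resulting
cluster has four facets, and every wall of one of them is shared with another.
Its top has no free wall and no later neighbor, contrary to (N). So every facet
has a free wall, and by (B) all walls are good.

Let $\delta\ge4$, and suppose that all walls containing $G$ are bad. Let $F$ be
the last facet containing $G$. For $w\in F\setminus G$, the wall
$F\setminus\{w\}$ is not free, so $\opp(w')=\opp(w)$ for some $w'\ne w$. Every
such $w'$ lies in $G$. Otherwise the cluster would have three facets containing
$G$. Two of them would differ from the top, and by (B) their common wall would
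be a good wall containing $G$.

Therefore $\opp$ is injective on $F\setminus G$, and choosing one $w'$ for each
$w$ gives an injection $F\setminus G\to G\setminus\{v\}$. Thus
$$
\delta+1-|G|\le|G|-1.
$$
This forces $\delta=4$ and $|G|=3$, and the injection is a bijection. So $F$
has no free wall, and every wall of $F$ has the same cluster as a wall
$F\setminus\{w\}$ with $w\notin G$. By (N), one of these clusters has its top
later than $F$. That top does not contain $G$, by the choice of $F$. By (B),
the corresponding wall $F\setminus\{w\}$ is good, a contradiction.
\end{proof}

\begin{Lemma}\label{order}
Let $G$ be a face with $v\in G$ and $|G|\le3$. The walls containing $G$ can be
ordered so that every wall selected by two facets is good. For $G=\{v\}$, the
basic order has this property.
\end{Lemma}

\begin{proof}
In the basic order such a wall is free, hence good. In general, choose a good
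wall $H_0\supset G$ by Lemma \ref{goodwall}. In the adjacency graph of the
facets containing $G$, let $\dist(F)$ be the distance from $F$ to the set of
facets containing $H_0$. For a wall $H\supset G$, let $\dist(H)$ be the minimum
of $\dist(F)$ over the facets $F\supset H$. List $H_0$ first and the other
walls by increasing $\dist(H)$. A facet with $\dist(F)=0$ selects $H_0$. Any
other facet $F$ selects a wall $H$ with $\dist(H)<\dist(F)$. This inequality
cannot hold for both facets containing $H$. So only $H_0$ can be selected
twice.
\end{proof}

For $u\in M$, let $\overline u$ be the face $\supp u\cup\{v\}$. Every box point
$b$ satisfies $\deg b\le|\overline b|-1$. Call $b$ {\em tight} if equality
holds. The point $0$ is tight, and a nonzero tight point has
$\supp b=\overline b$. Declare $b$ heavy if it is tight and
$|\overline b|\ge4$.

\begin{Lemma}\label{split}
Every heavy point $b$ is a sum of two compatible nonzero light box points.
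Moreover, $\supp b'=\supp b$, the point $b'$ is not tight, $\deg b'\ge2$ and
$\deg b''=1$.
\end{Lemma}

\begin{proof}
Put $G=\supp b$ and $\ell=\deg b=|G|-1\ge3$. We first find
$z\in M_1\cap\conv(G)$ such that $b-z$ lies in $M$ and has support $G$.

The lattice point $o=\sum_{w\in G}w-b$ has degree $1$ and support $G$. Subdivide
$\conv(G)$ stellarly at $o$. Continue with stellar subdivisions until no simplex
has a lattice point other than its vertices. Write
$b=\sum_{i=1}^k\mu_iz_i$, where all $\mu_i>0$ and the $z_i$ span one of these
simplices. Thus $k\le\ell+1$. If some $\mu_i>1$, take $z=z_i$.

Otherwise $\sum_i(1-\mu_i)z_i$ is a point of $M$ of degree $k-\ell\le1$. If its
degree were $1$, it would be one of the $z_i$, and then $\mu_i=0$. So it is
zero, and $b=z_1+\cdots+z_\ell$. The $z_i$ lie in $\conv(G'\cup\{o\})$ for some
proper subset $G'$ of $G$. As $\supp b=G$, some $z_i$ lies outside $\conv(G')$,
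and this $z_i$ has support $G$. Take $z=z_j$ with $j\ne i$.

The coordinates of $z$ and $b-z$ are at most those of $b$, so these are
compatible box points. The point $z$ is light because heavy points have degree
at least $3$. The point $b-z$ has support $G$ and degree $|G|-2$, so it is not
tight, and hence is light. In any decomposition of $b$ as in (i), both summands
have degree at most $|G|-2$ and support in $G$. By our order on box points,
$b'$ has degree $|G|-2$ and support $G$. The remaining assertions follow.
\end{proof}

\begin{Proposition}\label{dimension}
Every lattice polytope of dimension $\delta\ge3$ has a quadratic seed system of
level $\delta-1$.
\end{Proposition}

\begin{proof}
We keep $\Delta$ and the heavy points just defined. The seeds are the points
$$
g(b,H)=b+\sum_{w\in H\setminus\overline b}w,
$$
where $b$ is a light box point, $H\supset\overline b$ is a face, and $H$ is not
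a facet if $b$ is tight. If $b$ is tight, the degree of $g(b,H)$ is
$|H|-1\le\delta-1$. If not, it is at most $|H|-2\le\delta-1$.

Order the seeds first by $b$, and then by decreasing $|H|$. When $b$ is tight
and light we have $|\overline b|\le3$, and we order the walls
$H\supset\overline b$ as in Lemma \ref{order}, using the basic order for $b=0$.
Break the remaining ties arbitrarily.

We have $g(b,H)\sqsubseteq u$ if and only if $\beta(u)=b$ and
$H\subset\overline u$. So if $b=\beta(u)$ is light, then
$\gamma(u)=g(b,\kappa(u))$, where
$$
\kappa(u)=
\begin{cases}
\text{the wall selected by }\overline u&
\text{if }b\text{ is tight and }\overline u\text{ is a facet},\\
\overline u&\text{otherwise.}
\end{cases}
$$
The selection refers to the order on the walls containing $\overline b$. We
thus have a seed system of level $\delta-1$.

Let $p_1,\ldots,p_r$ be pairwise greedy. Put $e=\deg p_1$, $H=\kappa(p_1)$ and
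$u'=p_1+p_2^\circ+\cdots+p_r^\circ$. By Lemma \ref{heads}(a),
$\kappa(p_1+p_i^\circ)=H$ for all $i\ge2$.

\medskip
\noindent{\bf Claim 1.}
The points $p_1,p_2^\circ,\ldots,p_r^\circ$ are compatible, and
$\kappa(u')=H$.

\smallskip
If $\beta(p_1)$ is not tight or $H$ is not a wall, then
$\overline{p_1+p_i^\circ}=H$ for all $i\ge2$, and the claim is clear. So let
$\beta(p_1)$ be tight and $H$ a wall. By Lemmas \ref{heads}(a) and \ref{split},
the points $p_2,\ldots,p_r$ are plain. Each face $\overline{p_1+p_i}$ is either
$H$ or a facet that selects $H$. If at most one facet occurs among these faces,
the claim follows.

Suppose instead that, for some $2\le i<j$,
$$
\overline{p_1+p_i}=H\cup\{w\},\qquad\overline{p_1+p_j}=H\cup\{w'\}
$$
are distinct facets. Both select $H$, so $H$ is good by Lemma \ref{order}. The
support of $p_1$ lies in both facets, hence in $H$. Therefore
$$
w\in\overline{p_i}\subset H\cup\{w\},\qquad
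w'\in\overline{p_j}\subset H\cup\{w'\}.
$$
Apply Lemma \ref{heads}(a) to the plain points $p_i,p_j$. They are compatible,
and $\kappa(p_i+p_j)=\kappa(p_i)\subset\overline{p_i}$. This face misses $w'$,
so it differs from $F''=\overline{p_i+p_j}$. Thus $F''$ is a facet, and in the
basic order it selects
$$
F''\setminus\{w'\}=F''\cap(H\cup\{w\}).
$$
Since $\{w,w'\}\subset F''\subset H\cup\{w,w'\}$, it is a third facet in the
cluster of $H$. So $H$ is bad, a contradiction.

\medskip
\noindent{\bf Claim 2.}
One has $p_1=h_e(u)$, where $u=p_1+\cdots+p_r$.

\smallskip
Claim 1 and Lemma \ref{heads} give $p_1=h_e(u')$. If $p_2,\ldots,p_r$ are plain,
then $u=u'$ and we are done. Suppose that $p_i$ is not plain for some $i\ge2$.
By Lemmas \ref{heads}(a) and \ref{split}, $\deg\beta(p_i)=1$. There is only one
such $i$. Indeed, if $2\le i<j$ were two of them, the same lemmas applied to
$p_i,p_j$ would give $\deg\beta(p_i)\ge2$.

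Let $b=\beta(p_1+p_i)$. This point is heavy, with $\beta(p_1)=b'$ and
$\beta(p_i)=b''$. So $u=u'+b''$ and $\beta(u')=b'$. The points $u'$ and $b''$
are compatible, because $\supp b''\subset\supp b'\subset\supp u'$. Hence
$\beta(u)=b$, and $h_e(u)=h_e(u-b'')=h_e(u')=p_1$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{one}]
Either $\tau(P)=\deg P$, or $\delta\ge3$ and $\tau(P)=\delta-1$. By Proposition
\ref{degree} or \ref{dimension}, $P$ has a quadratic seed system of level
$\tau(P)$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We may assume that $J=\{k+1,\ldots,d\}$. Put
$$
A'=A(B_1,\ldots,B_k,\{t_{k+1}\},\ldots,\{t_d\}).
$$
Theorem \ref{old} gives
$\lambda(A')\le\max\{2,\lambda(A),\lambda(B_1),\ldots,\lambda(B_k)\}$. Apply
Theorem \ref{one} successively to $P_{B_i}$ for $i\in J$, taking for
$\varepsilon$ the exponent of $t_i$. The same bound then holds for
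$A'[P_{B_{k+1}}]\cdots[P_{B_d}]$. In this configuration the exponent of $t_i$
is the degree of the component in $M(P_{B_i})$, so it can be omitted without
changing the toric ideal. By fullness, what remains is $A(B_1,\ldots,B_d)$.

(b) The same argument, starting from $A$, gives the upper bound. For the lower
bound, given for nested configurations in \cite[Section 4]{OH}, choose a vertex
$v_i$ of each $P_i$. The points $(e_1v_1,\ldots,e_dv_d)$ with
$t_1^{e_1}\cdots t_d^{e_d}\in A$ form a configuration isomorphic to $A$. They
are exactly the points of $A(P_1,\ldots,P_d)$ on one face of its convex hull.
If one monomial of a binomial in a toric ideal uses only variables from a face,
then so does the other. So a binomial Gr\"obner basis restricts to a Gr\"obner
basis for the face, and $\lambda(A(P_1,\ldots,P_d))\ge\lambda(A)$. Finally, the
toric ideal of a set of distinct points contains no nonzero linear form.
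\end{proof}

\section{Sharpness and multiples of Birkhoff polytopes}

The threshold is the best possible function of the dimension and the degree,
even for $A=\{t_1^c\}$ and even if one asks only for quadratic generators. When
$\deg P\le1$ there is nothing to show, since then $\tau(P)\le1$.

\begin{Theorem}\label{sharp}
For all integers $\delta\ge s\ge2$, there is a lattice polytope $P$ of
dimension $\delta$ and degree $s$ such that the toric ideal of $(\tau(P)-1)P$
is not generated by quadrics.
\end{Theorem}

\begin{proof}
Call $p\in M_c(P)$ {\em isolated} if it is neither a vertex of $cP$ nor the
midpoint of two distinct points of $M_c(P)$. Then $x_p^2$ occurs in no quadric
of the toric ideal of $cP$. On the other hand, some power of $x_p$ is congruent
to a monomial in the vertices. So this ideal is not generated by quadrics.
Taking a lattice pyramid over $P$ raises the dimension by one and preserves the
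degree. It also preserves isolated points, since $P$ is a face of the pyramid.

\medskip
\noindent{\bf Claim.}
Let $c\ge1$ and $r=c+3$, and let $q>2r^2$ be odd. In $\RR^r$, graded by the sum
of the coordinates, put
$$
p=\frac1q\Bigl(1,\ r,\ \frac{q-5}2,\ \frac{q-5}2,\
\underbrace{q-1,\ldots,q-1}_{c-1}\Bigr),\qquad o=\frac1r(1,\ldots,1).
$$
Let $Q$ be the convex hull of the unit vectors. Then $p$ is an isolated point
of $cQ$ for each of the lattices $L=\ZZ^r+\ZZ p$ and $L'=L+\ZZ o$.

\smallskip
The point $p$ has degree $c$ and is not a vertex. Suppose that $p\pm w\in cQ$
with $w\in L'$. Then $\deg w=0$ and $|w_i|\le p_i$ for all $i$. Write
$w\equiv kp+lo\pmod{\ZZ^r}$. We have
$$
w_2-rw_1\equiv l/r\pmod\ZZ,\qquad|w_2-rw_1|\le2r/q<1/r.
$$
So $r$ divides $l$, and $w\equiv kp$. Now $|w_1|\le1/q$ gives
$k\equiv0,\pm1\pmod q$. If $k\equiv\pm1$, then $p\mp w$ is an integer vector of
degree $c$ whose $i$-th coordinate lies in $[0,2p_i]$. Its first four
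coordinates vanish and the other $c-1$ are at most $1$, which is impossible.
Hence $w$ is an integer vector with all $|w_i|<1$, so $w=0$. This proves the
claim.

\medskip
If $s=\delta\ge3$, take $Q$ with the lattice $L'$ and $c=\delta-2$. It has
dimension $\delta$ and the interior lattice point $o$. So its degree is
$\delta$, and $\tau(Q)-1=c$.

If $3\le s<\delta$, take $Q$ with the lattice $L$ and $c=s-1$. An interior
lattice point of $Q$ would have all coordinates in $(0,1)$ and would be
congruent to a multiple of $p$. Its first and last coordinates would then add
up to $1$, which is impossible. So $\deg Q\le\dim Q-1=s$. The claim and
Corollary \ref{dilation} give $\deg Q>c$. Thus $Q$ has degree $s$ and dimension
$s+1$, and iterated pyramids over $Q$ give the required polytopes.

If $s=2$, take the triangle spanned by the unit vectors in the lattice
$\ZZ^3+\ZZ(\frac13,\frac13,\frac13)$, and iterated pyramids over it. The
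triangle has degree $2$, and its barycenter is isolated for $c=1$.
\end{proof}

Let ${\mathcal B}_\ell$ be the Birkhoff polytope, the convex hull of the
$\ell\times\ell$ permutation matrices. It has dimension $(\ell-1)^2$. Its first
multiple with a relative interior lattice point is the $\ell$-th, which
contains the all-ones matrix. Hence
$\deg{\mathcal B}_\ell=(\ell-1)(\ell-2)$, and Corollary \ref{dilation} gives
the following.

\begin{Corollary}
For every positive integer $m\ge(\ell-1)(\ell-2)$, the toric ideal of
$m{\mathcal B}_\ell$ has a quadratic Gr\"obner basis.
\end{Corollary}

For $\ell=3$ this recovers the existence statement of \cite[Theorem 3.4]{OH},
which was proved there with an order designed for ${\mathcal B}_3$. In that
case Domokos and Jo\'o \cite{DJ} also obtained a squarefree quadratic initial
ideal.

\section{Concluding observations}

Suppose that every $K[B_i]$ is normal and that every positive exponent of $t_i$
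in $A$ is at least $\tau(P_{B_i})$. By Theorems \ref{main} and \ref{normal},
for every $p\ge2$,
\begin{align*}
K[A(B_1,\ldots,B_d)]\text{ is normal}&\iff K[A]\text{ is normal},\\
\lambda(A(B_1,\ldots,B_d))\le p&\iff\lambda(A)\le p.
\end{align*}
The Gr\"obner bases of the $I_{B_i}$ play no role. This is the opposite of the
case of squarefree $A$, where each $\lambda(B_i)$ is a lower bound for
$\lambda(A(B_1,\ldots,B_d))$ \cite[Section 4]{OH}.

Our initial ideals need not be squarefree, and for arbitrary polytopes this
cannot be avoided. A squarefree initial ideal for $2P$, with $\dim P=3$, would
give a unimodular triangulation of $2P$. Some lattice tetrahedra admit no such
triangulation of their second dilate; see \cite{SZ}.

Theorem \ref{sharp} shows that $\tau$ is exact in the class of all lattice
polytopes. We have not determined the exact threshold in the smaller class of
normal configurations $B$. In that class, and over an infinite field,
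$c\ge(\deg P_B+1)/2$ suffices for the $c$-th Veronese subring after a linear
change of coordinates \cite{ERT,Her}. We do not know whether it suffices for
the toric ideal itself.

\begin{thebibliography}{99}

\bibitem{AHOT}
S. Aoki, T. Hibi, H. Ohsugi and A. Takemura,
Gr\"obner bases of nested configurations,
{\em J. Algebra} {\bf 320} (2008), 2583--2593.

\bibitem{BGT}
W. Bruns, J. Gubeladze and N. V. Trung,
Normal polytopes, triangulations, and Koszul algebras,
{\em J. Reine Angew. Math.} {\bf 485} (1997), 123--160.

\bibitem{DJ}
M. Domokos and D. Jo\'o,
Low dimensional flow polytopes and their toric ideals,
arXiv:2105.04004.

\bibitem{ERT}
D. Eisenbud, A. Reeves and B. Totaro,
Initial ideals, Veronese subrings, and rates of algebras,
{\em Adv. Math.} {\bf 109} (1994), 168--187.

\bibitem{HPPS}
C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos,
Existence of unimodular triangulations --- positive results,
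arXiv:1405.1687.

\bibitem{Her}
M. Hering,
Multigraded regularity and the Koszul property,
arXiv:0712.2251.

\bibitem{Oga}
S. Ogata,
On quadratic generation of ideals defining projective toric varieties,
{\em Kodai Math. J.} {\bf 26} (2003), 137--146.

\bibitem{OH}
H. Ohsugi and T. Hibi,
Toric rings and ideals of nested configurations,
arXiv:0907.3253.

\bibitem{SZ}
F. Santos and G. M. Ziegler,
Unimodular triangulations of dilated $3$-polytopes,
arXiv:1304.7296.

\bibitem{Shi1}
T. Shibuta,
Toric ideals for high Veronese subrings of toric algebras,
arXiv:0906.5129.

\bibitem{Shi2}
T. Shibuta,
Gr\"obner bases of contraction ideals,
arXiv:1010.5768.

\bibitem{Sta}
R. P. Stanley,
Decompositions of rational convex polytopes,
{\em Ann. Discrete Math.} {\bf 6} (1980), 333--342.

\bibitem{Stu}
B. Sturmfels,
{\em Gr\"obner Bases and Convex Polytopes},
Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Zie}
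G. M. Ziegler,
{\em Lectures on Polytopes},
Springer, New York, 1995.

\end{thebibliography}

\end{document}
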